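\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\p{\mathbb{P}}
\newcommand\ee{\mathbf{e}}
\newcommand\eqd{\overset{d}{=}}
\newcommand\cid{\xrightarrow{d}}
\newcommand\cip{\xrightarrow{\p}}
\newcommand\ov[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[All limit laws for the length of the concave majorant]{All limit laws for the length of the concave majorant of a L\'evy process or random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

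\begin{document}

\begin{abstract}
We determine every L\'evy process and every random walk for which the affinely normalised length of the concave majorant on $[0,T]$ has a non-degenerate weak limit as $T\to\infty$, and we identify the limit. No moment or regularity assumption is made. The limit is normal, stable of index in $[1,2)$, or one of three stick-breaking series built from a strictly stable law. Every non-normal limit forces the process into a stable domain of attraction, whereas a normal limit can occur outside all domains of attraction. For processes attracted to a law of index one, four different kinds of limit occur, and there may be no limit at all. We also describe the form of every limit along a subsequence.
\end{abstract}

\subjclass[2020]{60F05; 60G51; 60G50}
\keywords{concave majorant, domain of attraction, L\'evy process, random walk, stick-breaking}
\maketitle

\section{Introduction and main results}

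The perimeter of the convex hull of a random path is a classical object (see e.g.~\cite{SW,SS,WX}). For the graph of a one-dimensional process, the upper part of the boundary of the hull is the concave majorant. Limit theorems for its length were proved by Alsmeyer, Kabluchko, Marynych and Vysotsky~\cite{AKMV} for random walks, and by Bang, Gonz\'alez C\'azares and Mijatovi\'c~\cite{BGM} for L\'evy processes. Both works assume that the process is attracted to a stable law, and they treat most, but not all, such processes. For sums of independent variables the classical theory~\cite{GK} goes much further: it says which limit laws are possible and exactly when each occurs. The purpose of this paper is to obtain the same complete answer for the length.

Throughout, $X$ is a real L\'evy process or random walk that is not deterministic, and $\Upsilon_T$ is the length of the graph of its concave majorant on $[0,T]$. For a walk, $T$ is an integer and the majorant is that of the points $(k,X_k)$, $0\le k\le T$. For a L\'evy process, $\nu$ is the L\'evy measure and $\sigma^2$ the Gaussian coefficient. For a walk, $\nu$ is the step law and $\sigma=0$. Put $\ov\nu(s):=\nu(\R\setminus[-s,s])$ and
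\[
v(s):=\sigma^2+\int_\R\min\{x^2,s^2\}\,\nu(dx),\qquad I(s):=\int_1^s v(u)^2\,\frac{du}{u}.
\]
We ask when there are $b_T\in\R$, $c_T>0$ and a non-degenerate variable $Z$ such that
\begin{equation}\label{eq:conv}
(\Upsilon_T-b_T)/c_T\cid Z\qquad\text{as }T\to\infty.
\end{equation}

\begin{theorem}\label{thm:main}
A limit~\eqref{eq:conv} exists if and only if one of the following conditions holds. In \textup{(B)--(E)}, the condition is required for some $a_T>0$, $h_T\in\R$ and non-degenerate $S$.
\begin{enumerate}
\item[(A)] $\E X_1=0$ and $v(s)^2=o(I(s))$ as $s\to\infty$.
\item[(B)] $(X_T-h_T)/a_T\cid S$ and $|h_T|/a_T\to\infty$.
\item[(C)] $X_T/a_T\cid S$, where $S$ is not normal and $a_T/T\to0$.
\item[(D)] $X_T/T\cid S$.
\item[(E)] $X_T/a_T\cid S$ and $a_T/T\to\infty$.
\end{enumerate}
\end{theorem}

The variable $S$ is stable of some index $\alpha$, and it is strictly stable in (C)--(E). By the classical form of the norming constants, $\alpha\in[1,2]$ in (B), $\alpha\in[1,2)$ in (C), $\alpha=1$ in (D) and $\alpha\in(0,1]$ in (E). For $\alpha>1$, the second requirement in (B) means $\E X_1\neq0$.

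To describe the limits, let $U_1,U_2,\ldots$ be independent and uniform on $(0,1)$. Set $L_0:=1$, $L_n:=U_1\cdots U_n$ and $\ell_n:=L_{n-1}-L_n$, so that $\ell$ is the uniform stick-breaking process. Let $S_1,S_2,\ldots$ be copies of $S$ and $N$ a standard normal variable, all independent of each other and of $\ell$. Let $\Lambda(dt):=dt/t$ for a L\'evy process and $\Lambda:=\sum_{k\ge1}\delta_k/k$ for a walk.

\begin{theorem}\label{thm:limits}
Under \textup{(A)}, let $\rho_T$ be the largest solution of $\rho^2=T\sqrt{I(\rho)}$. Then~\eqref{eq:conv} holds with $Z=\sqrt{3/2}\,N$,
\[
c_T=\sqrt{I(\rho_T)}\qquad\text{and}\qquad b_T=T+\int_{(0,T]}\E\min\Big\{\sqrt{t^2+X_t^2}-t,\;c_T\Big\}\,\Lambda(dt).
\]
Under the other four conditions we have, respectively,
\begin{align*}
\textup{(B)}&\quad\frac{\sqrt{T^2+h_T^2}}{a_Th_T}\Big(\Upsilon_T-\sqrt{T^2+h_T^2}\Big)\cid S,
&\textup{(C)}&\quad\frac{T}{a_T^2}(\Upsilon_T-T)\cid\frac12\sum_{n\ge1}\ell_n^{2/\alpha-1}S_n^2,\\
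\textup{(D)}&\quad\frac{\Upsilon_T}{T}\cid\sum_{n\ge1}\ell_n\sqrt{1+S_n^2},
&\textup{(E)}&\quad\frac{\Upsilon_T}{a_T}\cid\sum_{n\ge1}\ell_n^{1/\alpha}|S_n|.
\end{align*}
\end{theorem}

The limits in (C)--(E) are non-negative, hence not normal. The convergence of types theorem now gives the following.

\begin{corollary}\label{cor:main}
\textup{(a)} If $Z$ in~\eqref{eq:conv} is not normal, then $X$ is attracted to a stable law of index less than $2$.

\textup{(b)} The length is asymptotically normal if and only if either \textup{(A)} holds, or $X$ is attracted to the normal law and $\E X_1\ne0$.

\textup{(c)} Let $(X_T-h_T)/a_T\cid S$ with $\alpha=1$. Then a limit~\eqref{eq:conv} exists if and only if either $|h_T|/a_T\to\infty$, or both $h_T/a_T$ converges in $\R$ and $a_T/T$ converges in $[0,\infty]$.
\end{corollary}

\begin{remark}
\textbf{(i)} By Karamata's theorem, (A) holds for every centred $X$ attracted to the normal law. If $\E X_1^2<\infty$, then $\frac32c_T^2\sim\frac34(\E X_1^2)^2\log T$, which is the variance found in~\cite{AKMV,BGM}.

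\textbf{(ii)} Condition (A) also holds for some processes in no domain of attraction. Take the compound Poisson process with $\nu=\sum_{k\ge1}k!\,s_k^{-2}(\delta_{s_k}+\delta_{-s_k})$, where $s_k=\exp(2^k)$. For $s\in[s_k,s_{k+1}]$ and $k\ge2$ we have $v(s)=O((k+1)!)$ and $I(s)\ge2^k((k-1)!)^2$, so (A) holds. But $s^2\ov\nu(s)/\int_{|x|\le s}x^2\nu(dx)\to\infty$ along $s=s_k/2$, which is impossible in a domain of attraction.

\textbf{(iii)} Attraction to a stable law does not suffice for~\eqref{eq:conv}. If $X$ is symmetric and $s\ov\nu(s)$ is slowly varying with no limit in $[0,\infty]$, then $X$ is attracted to the Cauchy law, but its length has no limit law by Corollary~\ref{cor:main}(c).

\textbf{(iv)} For $\alpha=1$, the limit in (C) is explicit. If $S$ is Cauchy with location $\mu$ and scale $s$, the Cifarelli--Regazzini identity~\cite{CR} gives
$\E(z+\sum_n\ell_nS_n^2)^{-1}=e^{-\E\log(z+S^2)}=(\mu^2+(s+\sqrt z)^2)^{-1}$ for $z>0$. By Stieltjes inversion, $\sum_n\ell_nS_n^2$ has density
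$2s\sqrt x/\big(\pi((s^2+\mu^2-x)^2+4s^2x)\big)$ on $(0,\infty)$.
\end{remark}

For an irregular process, different subsequences may have different limits. The next result gives the form of all of them, and it is the basis of the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:partial}
Suppose that~\eqref{eq:conv} holds along some sequence $T\to\infty$. Then there is a L\'evy process $Y$, independent of $\ell$ and $N$, such that an increasing affine image of $Z$ has the law of one of
\[
Y_1,\qquad \sigma_0N+\lim_{\delta\downarrow0}\Big(\sum_{\ell_n>\delta}\frac{\zeta_n^2}{2\ell_n}-d_\delta\Big),\qquad\sum_{n\ge1}\sqrt{\ell_n^2+\zeta_n^2},\qquad\sum_{n\ge1}|\zeta_n|.
\]
Here $\zeta_n:=Y_{L_{n-1}}-Y_{L_n}$, the numbers $\sigma_0\ge0$ and $d_\delta\in\R$ are deterministic, and the limit is in distribution.
\end{theorem}

\subsection{Overview of the proofs}
The length is a sum over the faces of the majorant. The faces are dependent, they live on all scales, and the contribution of each depends nonlinearly on its height. The theory of triangular arrays therefore does not apply directly.

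We first show that tightness of the length implies tightness of $X_T$, on a spatial scale computed from $c_T$ and the median slope. Along a subsequence the process then converges to a L\'evy process $Y$, and the function $\sqrt{1+y^2}$ degenerates to one of $y$, $y^2/2$, $\sqrt{1+y^2}$ and $|y|$. The short faces can leave only a Gaussian term in the limit. This yields Theorem~\ref{thm:partial}.

Under full convergence, the resulting functional of $Y$ has the same type of law for every time horizon. The main step is to show that a non-normal limit then makes $Y$ stable. There is no convolution semigroup from which to read off the scale factor. Instead, we show that it is a power of the horizon by studying Laplace transforms near zero. The Poisson structure at exponential horizons then transfers the self-similarity to $|Y_t|$. A connectedness argument shows that all subsequences give the same $Y$.

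\subsection{Connections with the literature}
The following parts of Theorem~\ref{thm:limits} are known from~\cite{AKMV,BGM}: (A) with finite variance, (B) and (C) with $\alpha>1$, and (E) with $\alpha<1$. Case (D) for walks with a symmetric Cauchy limit is noted in~\cite{AKMV}, where it is also pointed out that this leaves part of the Cauchy domain uncovered. The convex minorant of the Cauchy process itself was described by Bertoin~\cite{Bertoin}. These papers give no necessary conditions. A related converse problem, for the maximum of a walk, was studied by Bingham~\cite{Bingham}.

We rely on the stick-breaking description of the majorant. It is due to Abramson and Pitman~\cite{AP} for walks, to Pitman and Uribe Bravo~\cite{PUB} for diffuse L\'evy processes, and to Gonz\'alez C\'azares and Mijatovi\'c~\cite{GM} for all L\'evy processes. The observation that many short faces produce the normal limit, while a few long faces produce the others, comes from~\cite{AKMV}. The truncation of the series in Section~\ref{sec:suff} follows~\cite{BGM}. Stick-breaking describes only one side of the hull, and we do not classify the limit laws of the whole perimeter.

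Section~\ref{sec:partial} contains the proof of Theorem~\ref{thm:partial}. Normal limits are treated in Section~\ref{sec:normal}, and Section~\ref{sec:stable} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:limits}.

\section{Proof of Theorem~\ref{thm:partial}}\label{sec:partial}

Write $[t]:=t$ for a L\'evy process and $[t]:=\lfloor t\rfloor$ for a walk. The horizon $T$ always satisfies $T=[T]$. At other real times $t$, the quantities $X_t$, $\Upsilon_t$ and the norming functions are read at $[t]$. Put $f(y):=\sqrt{1+y^2}$. We denote by $U$ and $\ee$ a uniform variable on $(0,1)$ and a unit exponential variable, independent of everything else. The constant $C$ may change from line to line.

\subsection{Stick-breaking and classical estimates}
Fix $t>0$, let $\ell$ be independent of $X$, and put $t_n:=[tL_{n-1}]-[tL_n]$ and $\xi_n:=X_{tL_{n-1}}-X_{tL_n}$. Then
\begin{equation}\label{eq:SB}
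\Upsilon_t\eqd\sum_{n\ge1}\sqrt{t_n^2+\xi_n^2}.
\end{equation}
For L\'evy processes this follows from the main theorem of~\cite{GM}. For walks, the positive $t_n$ are distributed as the cycle lengths of a uniform permutation of $[t]$ objects, and~\eqref{eq:SB} is proved for every step law in~\cite[Sec.~2.1]{AKMV}. The positive $t_n$ have mean measure $\Lambda$ on $(0,t]$. If the horizon is $T\ee$, the pairs $(t_n,\xi_n)$ with $t_n>0$ form a Poisson process with mean measure
\begin{equation}\label{eq:PPP}
e^{-u/T}\Lambda(du)\,\p(X_u\in dx),
\end{equation}
see~\cite[Sec.~2.2]{GM} and~\cite{SL}.

Let $0<s\le t$ and $n_*:=\min\{n\ge1:tL_n<s\}$. Then $tL_{n_*}\eqd sU$ and, with an independent copy $\Upsilon'$ of $\Upsilon$,
\begin{equation}\label{eq:stop}
\Upsilon_t\eqd\sum_{n\le n_*}\sqrt{t_n^2+\xi_n^2}+\Upsilon'_{tL_{n_*}}.
\end{equation}
The law of $(n_*,\ell_1,\ldots,\ell_{n_*})$ depends only on $s/t$. Thus $\Upsilon_t$ and $\Upsilon_s$ each differ from a copy of $\Upsilon_{sU}$ by finitely many long faces.

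We use Montgomery-Smith's inequality~\cite{MS}, \cite[Thm~1.1.5]{dlPG}. It is stated for walks and passes to L\'evy processes by discretisation:
\begin{equation}\label{eq:MS}
\p\Big(\sup_{s\le t}|X_s|>30x\Big)\le9\,\p(|X_t|>x).
\end{equation}
Stopping when $|X|$ first exceeds $30x$, as in Hoffmann-J{\o}rgensen's inequality~\cite{HJ}, gives
\begin{equation}\label{eq:HJ}
\p(|X_t|>90x)\le t\ov\nu(x)+81\,\p(|X_t|>x)^2.
\end{equation}

Finally, consider $Y^T_t:=(X_{Tt}-[Tt]m_T)/r_T$, where $m_T\in\R$ and $r_T>0$. Let $\nu_T$ be its L\'evy measure (for a walk, $T$ times its step law). For $\eta>0$, let $\mu_T(\eta)$ be the mean of $Y^T_1$ after removal of the jumps of modulus exceeding $\eta$, and let $v_T(\eta):=T\sigma^2/r_T^2+\int_{|y|\le\eta}y^2\nu_T(dy)$. Then
\begin{equation}\label{eq:Cheb}
\E\min\{1,(Y^T_t/x)^2\}\le t\ov\nu_T(\eta)+t\big(v_T(\eta)+t\mu_T(\eta)^2\big)/x^2.
\end{equation}
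We use the following standard facts~\cite{GK}, \cite[Ch.~15]{Kallenberg}. If $Y^T_1$ is tight, then $r_T\to\infty$, $m_T/r_T\to0$, and $\ov\nu_T(\eta)$, $\mu_T(\eta)$, $v_T(\eta)$ are bounded for each $\eta$. Moreover, along a subsequence the characteristics converge to those of a L\'evy process $\hat Y$, and $Y^T_{t_T}\cid\hat Y_t$ whenever $t_T\to t$. The Gaussian coefficient of $\hat Y$ is $\hat\sigma^2=\lim_{\eta\downarrow0}\limsup_Tv_T(\eta)$.

\subsection{From the length to the process}
Given $c_T$, call $(m_T,r_T)$ \emph{admissible} if $(X_T-Tm_T)/r_T$ is tight and
\begin{equation}\label{eq:adm}
c_T=r_T\min\{1,|m_T|+\kappa_T\},\qquad\text{where }\kappa_T:=r_T/T.
\end{equation}

\begin{lemma}\label{lem:tight}
Suppose that $(\Upsilon_T-b_T)/c_T$ is tight along a sequence. Let $Tm_T$ be a median of $X_T$ and define $r_T$ by~\eqref{eq:adm}. Then $(m_T,r_T)$ is admissible along that sequence.
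\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$ and $M\ge1$ with $\p(|\Upsilon_T-b_T|>Mc_T)\le\epsilon$. In~\eqref{eq:SB}, restrict to the event $\{L_1\le1/2\}$ and condition on everything except $\xi_1$. This gives a time $u\in[T/2,T]$ and $z\in\R$ with $\p(|\sqrt{u^2+X_u^2}-z|>Mc_T)\le2\epsilon$. Hence $\p(|X_u|\notin[w,w+l])\le2\epsilon$ for some $w,l\ge0$ satisfying
\begin{equation}\label{eq:wl}
2Mc_T\ge\int_w^{w+l}\frac{x\,dx}{\sqrt{T^2+x^2}}\ge\frac l6\min\{1,(w+l)/T\}.
\end{equation}

Write $X_u=V_1+V_2$ as a sum of two independent increments, each over a time at least $T/5$, and let $V_1',V_2'$ be independent copies. If $|V_i-V_i'|>l$ for $i=1,2$, then three of the four sums $V_1+V_2$, $V_1'+V_2$, $V_1+V_2'$, $V_1'+V_2'$ are pairwise more than $l$ apart. They cannot all lie in the two intervals $\pm[w,w+l]$. So
\[
\p(|V_1-V_1'|>l)\,\p(|V_2-V_2'|>l)\le8\epsilon,
\]
and one factor is at most $\sqrt{8\epsilon}$. Applying~\eqref{eq:MS} to the symmetrised process and then the weak symmetrisation inequality, we get $\p(|X_T-Tm_T|>Cl)\le C\sqrt\epsilon$ with an absolute constant $C$.

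Applying~\eqref{eq:MS} to $X$ gives $\p(|X_T|>60(w+l))\le36\epsilon<1/2$, so $T|m_T|\le60(w+l)$. By~\eqref{eq:wl}, $l\min\{1,|m_T|+l/T\}\le CMc_T$. Comparison with~\eqref{eq:adm} yields $l\le CMr_T$, which proves tightness.
\end{proof}

\subsection{Limits along subsequences}
Every sequence has a subsequence in one of the four regimes of Table~\ref{tab:regimes}. In each regime put $g(u,y):=uG(y/u)$.

\begin{table}[ht]
\begin{tabular}{|l|l|c|c|c|}
\hline
Regime & Condition & $G(y)$ & $Y_t$ is the limit of & $A$\\ \hline
linear & $|m_T|/\kappa_T\to\infty$ & $y$ & $f'(m_T)(X_{Tt}-Ttm_T)/c_T$ & $1$\\
quadratic & $\kappa_T\to0$ & $y^2/2$ & $X_{Tt}/\sqrt{Tc_T}$ & $1$\\
Euclidean & $\kappa_T\to\kappa_0\in(0,\infty)$ & $f(y)$ & $X_{Tt}/T$ & $\lim T/c_T$\\
vertical & $\kappa_T\to\infty$ & $|y|$ & $X_{Tt}/c_T$ & $1$\\ \hline
\end{tabular}
\medskip
\caption{In the last three regimes we also require that $m_T/\kappa_T$ has a finite limit.}\label{tab:regimes}
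\end{table}

\begin{proposition}\label{prop:structure}
Suppose that~\eqref{eq:conv} holds along a sequence and that $(m_T,r_T)$ is admissible. Put
\[
W^T_t:=\big(\Upsilon_{Tt}-b_T-([Tt]-T)f(m_T)\big)/c_T.
\]
There are a subsequence in one of the four regimes, a L\'evy process $Y$ and variables $W_t$, $t>0$, with the following properties. Whenever $t_T\to t>0$, the variable in the fourth column of Table~\ref{tab:regimes}, taken at $t_T$, converges weakly to $Y_t$, and $W^T_{t_T}\cid W_t$. Moreover:
\begin{enumerate}
\item[(a)] There are $\sigma_0\ge0$ and $a,d_\delta\in\R$, not depending on $t$, such that, with $\zeta_n:=Y_{tL_{n-1}}-Y_{tL_n}$,
\[
\sigma_0N+at+A\sum_{t\ell_n>\delta}g(t\ell_n,\zeta_n)-d_\delta\cid W_t\qquad\text{as }\delta\downarrow0.
\]
\item[(b)] We have $\sigma_0=0$ unless $m_T\to0$ and $\kappa_T\to0$. In the quadratic regime, $Y$ has no Gaussian component.
\item[(c)] After deterministic centring, $W_t$ converges weakly to $\sigma_0N$ as $t\downarrow0$.
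\end{enumerate}
\end{proposition}

\begin{proof}
We omit the subscript $T$ from $m,r,\kappa,c$ and pass to subsequences freely. In particular, $Y^T$ converges to a L\'evy process $\hat Y$.

\textbf{Step 1. The long faces.} Up to an additive constant not depending on $t$, the variable $W^T_t$ is a sum over the faces in~\eqref{eq:SB}. A face of length $Tu$ and height $Tum+ry$ contributes $g_T(u,y):=uG_T(y/u)$, where
\[
G_T(0)=0,\qquad G_T'(y)=\frac{f'(m+\kappa y)}{\min\{1,|m|+\kappa\}}.
\]
In the linear regime, $G_T'$ tends to the non-zero constant $\lim f'(m)r/c$. Otherwise $m/\kappa\to\beta\in\R$, and $G_T'(y)$ tends to $(y+\beta)/(1+|\beta|)$, to $A\kappa_0f'(\kappa_0(y+\beta))$, or (for $y\ne-\beta$) to $\operatorname{sgn}(y+\beta)$, according to the regime. Hence $g_T$ converges locally uniformly on $(0,\infty)\times\R$ to a function $\hat g$. The process $Y$ in the table is a non-zero multiple of $\hat Y$ plus a drift, and direct substitution gives
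\begin{equation}\label{eq:ghat}
\hat g(u,\hat Y_u)=Ag(u,Y_u)+au\qquad\text{for some }a\in\R.
\end{equation}

\textbf{Step 2. Convergence at all horizons.} By Step~1, the contribution of the faces $n\le n_*$ in~\eqref{eq:stop} is tight whenever the two times are fixed multiples of $T$. Since $W^T_1$ is tight, so is $W^T_U$. By conditioning, so is $W^T_{sU}$ for $s\le1$. Using~\eqref{eq:stop} with the times $T\min\{t,1\}$ and $Tt$, we see that $W^T_t$ is tight for each $t$. We may therefore assume that $(\ee,W^T_\ee)$ converges weakly.

Fix $\theta\in\R$ and put $\chi^T_t:=\E e^{i\theta W^T_t}$ and $\gamma_u:=\E e^{i\theta\hat g(u,\hat Y_u)}$. Conditioning on the first stick gives, for $t_T\to t>0$,
\[
\chi^T_{t_T}=\frac1t\int_0^t\gamma_{t-s}\chi^T_s\,ds+o(1).
\]
The right side converges because $(\ee,W^T_\ee)$ does. Thus $W^T_{t_T}\cid W_t$, the law of $W_t$ is continuous in $t$, and $\chi_t:=\E e^{i\theta W_t}$ satisfies
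\begin{equation}\label{eq:Volterra}
t\chi_t=\int_0^t\gamma_{t-s}\chi_s\,ds.
\end{equation}

\textbf{Step 3. The short faces.} Let $\Lambda_T$ be the image of $\Lambda$ under $u\mapsto u/T$. By~\eqref{eq:PPP}, $W^T_\ee$ is infinitely divisible, has no Gaussian component, and has L\'evy measure
\[
\Pi_T:=\int e^{-u}\,\p(g_T(u,Y^T_u)\in\cdot)\,\Lambda_T(du)\qquad\text{on }\R\setminus\{0\}.
\]
Its limit $W_\ee$ is infinitely divisible, with some Gaussian coefficient $\sigma_0^2$ and L\'evy measure $\Pi$. By~\cite[Thm~8.7]{Sato}, $\Pi_T\to\Pi$ away from zero, and
\begin{equation}\label{eq:sigma0}
\int\min\{1,z^2\}\,\Pi_T(dz)\to\sigma_0^2+\int\min\{1,z^2\}\,\Pi(dz).
\end{equation}
We claim that $\Pi=\int_0^\infty e^{-u}\p(\hat g(u,\hat Y_u)\in\cdot)\,du/u$. By Step~1, it suffices to prove that for each $\epsilon>0$,
\begin{equation}\label{eq:short}
\lim_{\delta\downarrow0}\limsup_T\int_{(0,\delta]}\p(|g_T(u,Y^T_u)|>\epsilon)\,\Lambda_T(du)=0.
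\end{equation}

If $|m|+\kappa$ is bounded away from zero, then $|g_T(u,y)|\le C|y|$. By~\eqref{eq:Cheb}, the part of the left side of~\eqref{eq:sigma0} coming from $u\le\delta$ is $O(\delta)$. This gives both~\eqref{eq:short} and $\sigma_0=0$.

Now let $m,\kappa\to0$ and $\vartheta:=\kappa/(|m|+\kappa)\to\vartheta_0$. The expression $f(m+x)-f(m)-f'(m)x$ is comparable to $\min\{x^2,|x|\}$, uniformly for $|m|\le1$. Hence $g_T(u,y)-G_T'(0)y$ lies between two positive constant multiples of $\vartheta\min\{y^2/u,|y|/\kappa\}$. The last quantity exceeds $\epsilon$ exactly when
\[
|y|>x_\epsilon(u):=\max\{\sqrt{\epsilon u/\vartheta},\ \epsilon\kappa/\vartheta\}.
\]
Put $p_\epsilon(u):=\p(|Y^T_u|>x_\epsilon(u))$. Since $|G_T'(0)|\le1$, the linear term is controlled by~\eqref{eq:Cheb}. The convergence of $\Pi_T$ therefore gives
\begin{equation}\label{eq:apriori}
\limsup_T\int_{(0,1]}p_\epsilon(u)\,\Lambda_T(du)<\infty\qquad\text{for every }\epsilon>0,
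\end{equation}
and it suffices to prove~\eqref{eq:short} with $p_\epsilon(u)$ as the integrand.

The case $\vartheta_0>0$ is the quadratic regime. In that case~\eqref{eq:apriori} and Fatou's lemma give $\int_0^1\p(\hat Y_u^2>u)\,du/u<\infty$. As $\hat Y_u/\sqrt u\cid\hat\sigma N$ when $u\downarrow0$, this forces $\hat\sigma=0$. This proves (b), and shows that $\vartheta_0\hat\sigma^2=0$ in all cases.

Since $x_{8100\epsilon}\ge90x_\epsilon$, inequality~\eqref{eq:HJ} yields
\[
\int_{(0,\delta]}p_{8100\epsilon}\,d\Lambda_T\le\int\min\{\delta,\vartheta y^2/\epsilon\}\,\nu_T(dy)+81\sup_{u\le\delta}p_\epsilon(u)\int_{(0,1]}p_\epsilon\,d\Lambda_T.
\]
For each $\eta>0$, both the first term on the right and, by~\eqref{eq:Cheb}, the supremum are at most
\[
\delta\ov\nu_T(\eta)+\vartheta\big(v_T(\eta)+\delta\mu_T(\eta)^2\big)/\epsilon.
\]
Let $T\to\infty$, then $\delta\downarrow0$ and then $\eta\downarrow0$. The bound tends to $\vartheta_0\hat\sigma^2/\epsilon=0$. Together with~\eqref{eq:apriori}, this proves~\eqref{eq:short}.

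\textbf{Step 4. Identification.} Let $V^\delta_t$ be the sum of $\hat g$ over the sticks of $[0,t]$ longer than $\delta$ and the corresponding increments of $\hat Y$, plus $\sigma_0N-d_\delta$. By Step~3 and~\eqref{eq:PPP}, we can choose $d_\delta$ so that $V^\delta_\ee\cid W_\ee$. The characteristic function of $V^\delta_t$ solves~\eqref{eq:Volterra} with $\gamma_u$ replaced by $1$ for $u\le\delta$. As in Step~2, every sequence $\delta\downarrow0$ has a subsequence along which it converges, for all $t$, to a bounded continuous solution of~\eqref{eq:Volterra}.

The Laplace transform $\mathcal L(q)$ in $t$ of such a solution satisfies $\mathcal L'(q)=-\mathcal L(q)\int_0^\infty e^{-qu}\gamma_u\,du$. So the solution is determined by $\mathcal L(1)$, which here equals $\E e^{i\theta W_\ee}$. Hence $V^\delta_t\cid W_t$, and~\eqref{eq:ghat} gives (a).

For $t\le1$, the variable $W_{t\ee}$ has Gaussian coefficient $\sigma_0^2$, and its L\'evy measure is that of $W_\ee$ with $e^{-u}$ replaced by $e^{-u/t}$. After centring, it tends to $\sigma_0N$ as $t\downarrow0$. By (b), $\hat g(u,\hat Y_u)\cip0$ as $u\downarrow0$. The analogue of~\eqref{eq:stop} for $W$, obtained by iterating~\eqref{eq:Volterra}, then gives $\chi_{ts}-\chi_t\to0$ as $t\downarrow0$ for each $s>0$. Integrating against $e^{-s}ds$ proves (c).
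\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Apply Lemma~\ref{lem:tight} and Proposition~\ref{prop:structure} with $t=1$. Outside the quadratic regime the series converges absolutely, because $\E\min\{1,|Y_u|\}=O(\sqrt u)$ as $u\downarrow0$. Thus $d_\delta$ converges. In the Euclidean and vertical regimes $\sigma_0=0$, and in the linear regime $\sigma_0N$ can be absorbed into $Y_1$.
\end{proof}

Suppose now that~\eqref{eq:conv} holds in full. By a \emph{limit} we mean the objects given by Proposition~\ref{prop:structure} along any sequence. Since $W^T_t$ is an affine image of $(\Upsilon_{Tt}-b_{Tt})/c_{Tt}$, the convergence of types theorem shows that every limit satisfies
\begin{equation}\label{eq:types}
W_t\eqd c(t)Z+b(t),\qquad\text{where }c_{Tt_T}/c_T\to c(t)\in[0,\infty)\text{ whenever }t_T\to t>0.
\end{equation}
The functions $b$ and $c$ are continuous, and $c(1)=1$. At this stage they may depend on the subsequence.

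\section{Normal limit laws}\label{sec:normal}

The following estimate is used both for the sufficiency and for the necessity of (A).

\begin{lemma}\label{lem:gauss}
Let $\E X_1=0$, $c=c_T>0$ and $\rho:=\sqrt{Tc}\to\infty$. Assume that
\[
\Delta:=\sigma^2+\int|x|\min\{|x|,\rho\}\,\nu(dx)=o(c).
\]
Put $F_t:=(\sqrt{t^2+X_t^2}-t)/c$ and $\Pi_T:=\int e^{-t/T}\p(F_t\in\cdot)\Lambda(dt)$. Then $F_t\cip0$ whenever $t=O(T)$, and
\begin{equation}\label{eq:gauss}
\int\min\{1,z^2\}\,\Pi_T(dz)\le\big(\tfrac32+o(1)\big)I(\rho)/c^2+o(1).
\end{equation}
If also $I$ is slowly varying and $I(\rho)=c^2$, then the left side tends to $3/2$, and $\Pi_T((\epsilon,\infty))\to0$ for all $\epsilon>0$.
\end{lemma}

\begin{proof}
Truncating the jumps at $\rho$ shows that $\E\min\{1,X_t^2/(tc)\}\to0$ uniformly for $t=O(T)$. Since $F_t\le X_t^2/(2tc)$, the first assertion follows. In the remaining assertions we may therefore replace $e^{-t/T}$ by the indicator of $t\le T$, at a cost $o(1)$. Also $c\to\infty$ and $F_t\le|X_t|/c$, so the range $t<1$ contributes $o(1)$.

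For $1\le t\le T$ put $s:=\sqrt{tc}$ and
\[
R_t:=X_t/s,\qquad y_t:=v(s)/c,\qquad \varepsilon_t:=\frac1c\int x^2\min\{s/|x|,|x|/s\}\,\nu(dx).
\]
Both $y_t$ and $\varepsilon_t$ are at most $\Delta/c=o(1)$. By Fubini's theorem and a change of variable,
\begin{equation}\label{eq:integrals}
\int_{[1,T]}\varepsilon_t\,\Lambda(dt)\le C\Delta/c,\qquad\int_{[1,T]}y_t^2\,\Lambda(dt)=2\big(I(\rho)-I(\sqrt c)\big)/c^2+o(1).
\end{equation}
For a walk we have used here that $y_t$ is monotone and that $\varepsilon_t$ changes by a bounded factor when $t$ doubles.

Let $R'_t$ be $R_t$ with the jumps of $X$ of modulus exceeding $s$ removed, and let $R''_t:=R'_t-\E R'_t$. Then $\p(R_t\ne R'_t)\le\varepsilon_t$. Because $\E X_1=0$, we also have $|\E R'_t|\le\varepsilon_t$. The variance of $R''_t$ is $y_t+O(\varepsilon_t)$, and $ts^{-k}\int_{|x|\le s}|x|^k\nu(dx)\le\varepsilon_t$ for $k\ge3$. Expanding the moments gives
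\[
\E(R''_t)^4=3y_t^2+O(\varepsilon_t+y_t^2/t),\qquad\E(R''_t)^6=O(y_t^3+\varepsilon_t).
\]
The function $\min\{1,x^4/4\}$ is Lipschitz and differs from $x^4/4$ by at most $x^6$. Hence, for fixed $\epsilon>0$,
\[
\E\min\{1,R_t^4/4\}=\tfrac34y_t^2+O(\varepsilon_t+y_t^3+y_t^2/t),\qquad\p(|R_t|>\epsilon)=O(y_t^3+\varepsilon_t).
\]
Now $F_t=R_t^2/(1+\sqrt{1+R_t^2c/t})\le R_t^2/2$. Integrating with the help of~\eqref{eq:integrals} proves~\eqref{eq:gauss} and the assertion on $\Pi_T((\epsilon,\infty))$.

For $t\ge c^2$ we have $\min\{1,F_t^2\}=(1+o(1))\min\{1,R_t^4/4\}$ uniformly. The range $t<c^2$ contributes $O(I(c^{3/2})/c^2)+o(1)$ to either integral. This is $o(1)$ when $I$ is slowly varying, and the limit $3/2$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits} under \textup{(A)}]
Condition (A) says that $sI'(s)/I(s)\to0$, so $I$ is slowly varying. Thus $\rho=\rho_T$ exists for large $T$, tends to infinity, and equals $\sqrt{Tc_T}$. By (A) and slow variation,
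\[
\Delta\le v(\rho)+\sum_{k\ge0}2^{1-k}v(2^k\rho)=o\big(\sqrt{I(\rho)}\big).
\]
By~\eqref{eq:PPP} and Lemma~\ref{lem:gauss}, the infinitely divisible variable $(\Upsilon_{T\ee}-[T\ee])/c_T-\int\min\{1,z\}\Pi_T(dz)$ converges weakly to $\sqrt{3/2}\,N$. Since $F_t\cip0$ for $t=O(T)$, the integral equals $(b_T-T)/c_T+o(1)$. For the same reason, \eqref{eq:stop} shows that for each $t>0$ the characteristic functions of $(\Upsilon_{Tt}-[Tt])/c_T$ and $(\Upsilon_T-T)/c_T$ differ by $o(1)$. Integrating against $e^{-t}dt$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:normal}
If~\eqref{eq:conv} holds with $Z$ normal, then either \textup{(A)} holds, or \textup{(B)} holds with $\alpha=2$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The limits.} Consider any limit, for any admissible pair. By~\eqref{eq:Volterra}, $W_1$ has the law of $\hat g(1-U,\hat Y_{1-U})+W_U$. By~\eqref{eq:types}, the variables $W_t$, $t\in[1/3,1]$, have uniformly Gaussian tails. Since $|G|$ grows at least linearly, it follows that $\E\exp(\epsilon Y_u^2)<\infty$ for some $u,\epsilon>0$. So $Y$ has no jumps~\cite[Thm~26.1]{Sato}.

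Suppose that $Y$ is not deterministic. Then Proposition~\ref{prop:structure}(b) excludes the quadratic regime. It also excludes the Euclidean and vertical regimes, in which $W_1$ is bounded below. Thus either $Y$ is deterministic or the regime is linear. In both cases
\begin{equation}\label{eq:var}
c(t)^2\operatorname{Var}Z=\sigma_0^2+t\operatorname{Var}Y_1.
\end{equation}

\textbf{Step 2. The mean exists.} Take $(m_T,r_T)$ from Lemma~\ref{lem:tight}. By~\eqref{eq:var}, every limit has $c(t)\le\sqrt2$ on $[1,2]$. So $c_{Tt}\le2^{0.6}c_T$ for $t\in[1,2]$ and all large $T$. Hence $\rho_T:=\sqrt{Tc_T}$ satisfies $\rho_{2T}\le2^{0.8}\rho_T$ and $\rho_T=o(T)$. By~\eqref{eq:adm}, $r_T\le\rho_T$, so $(X_T-Tm_T)/\rho_T$ is tight. In particular, $\rho_T\to\infty$ and $\ov\nu(\rho_T)=O(1/T)$. Therefore
\begin{equation}\label{eq:tailmean}
\int_{|x|>\rho_T}|x|\,\nu(dx)\le\sum_{k\ge0}\rho_{2^{k+1}T}\,\ov\nu(\rho_{2^kT})=O(\rho_T/T).
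\end{equation}
Thus $\mu:=\E X_1$ is finite. The truncated means of $(X_T-Tm_T)/\rho_T$ are bounded, so~\eqref{eq:tailmean} also gives $m_T=\mu+O(\rho_T/T)$.

\textbf{Step 3. Non-zero mean.} If $\mu\ne0$, every limit is linear and has $\sigma_0=0$. Every limit point of $f'(\mu)(X_T-Tm_T)/c_T$ is then normal, with median zero and variance $\operatorname{Var}Z$. Since $c_T=o(T)$, condition (B) holds with $\alpha=2$.

\textbf{Step 4. Zero mean.} If $\mu=0$, the pair $(0,\rho_T)$ is admissible. All limits for this pair are quadratic, so $Y$ is deterministic by Step~1. It follows that $v(\rho_T)/c_T=Tv(\rho_T)/\rho_T^2\to0$. Then $\ov\nu(\rho_T)=o(1/T)$, and~\eqref{eq:tailmean} improves to $o(\rho_T/T)$. So Lemma~\ref{lem:gauss} applies, and its measure $\Pi_T$ is the one in~\eqref{eq:sigma0}.

Since $\sigma_0^2=\operatorname{Var}Z$ in every limit, \eqref{eq:sigma0} and~\eqref{eq:gauss} give $c_T^2=O(I(\rho_T))$. Hence $v(\rho_T)^2=o(I(\rho_T))$. For each large $s$ choose $T$ with $s\le\rho_T\le2s$. Then $I(\rho_T)\le I(s)+v(\rho_T)^2\log2$, so $I(s)\sim I(\rho_T)$. As $v(s)\le v(\rho_T)$, condition (A) follows.
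\end{proof}

\section{Stable domains of attraction}\label{sec:stable}

\subsection{Sufficiency}\label{sec:suff}

\begin{proof}[Proof of Theorem~\ref{thm:limits} under \textup{(B)--(E)}]
Put $a_T:=T$ in (D) and $h_T:=0$ in (C)--(E). Let $m_T:=h_T/T$ and $r_T:=a_T$, and define $c_T$ by~\eqref{eq:adm}. We may assume that $a_t$, $1/a_t$ and $h_t$ are locally bounded on $[1,\infty)$. The four conditions correspond, in order, to the four regimes of Table~\ref{tab:regimes}, and $\hat Y_1\eqd S$. In (B) we work along subsequences on which $f'(m_T)a_T/c_T$ converges. This suffices because the asserted limit does not depend on the subsequence.

By~\eqref{eq:SB}, $(\Upsilon_T-Tf(m_T))/c_T$ is distributed as the sum of $g_T$ over all faces. By Step~1 of the proof of Proposition~\ref{prop:structure}, the sum of the first $k$ terms converges weakly to the corresponding sum of $\hat g$. The full series of $\hat g$ gives the asserted limit: in (B) it telescopes, and in (C)--(E) we use strict stability. It remains to show that the faces of length at most $\delta T$ are negligible in probability as $T\to\infty$ and then $\delta\downarrow0$.

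The scale $c_T$ grows at least like a positive power of $T$, while $|m_T|\le T^{o(1)}$. The faces shorter than $1$ contribute at most $c_T^{-1}\sum_{t_n<1}(|\xi_n|+|m_T|t_n)$, which tends to zero in probability.

For the other faces, fix $0<p<\min\{\alpha,1\}$ and $0<q<\min\{1/\alpha,1\}$. Moments of order less than $\alpha$ converge in a stable limit theorem~\cite{dAG}, so $\E|X_t-h_t|^p\le Ca_t^p$ for $t\ge1$. By tightness, $|m_{t'}-m_t|\le Ca_t/t$ for $t\le t'\le2t$. Potter's bound~\cite[Thm~1.5.6]{BGT} gives $a_t/a_T\le C(t/T)^q$ for $1\le t\le T$. Summing the changes of $m$ over dyadic intervals, we obtain
\[
\E|Y^T_u|^p\le Cu^{qp},\qquad1/T\le u\le1.
\]
The formula for $G_T'$ gives $|g_T(u,y)|\le|y|+\vartheta y^2/u$, where $\vartheta=\kappa_T/(|m_T|+\kappa_T)\le1$. By subadditivity of $x\mapsto x^{p/2}$, the moment of order $p/2$ of the total contribution of the faces with $1\le t_n\le\delta T$ is at most
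\[
C\int_{[1/T,\delta]}\big(u^{qp/2}+\vartheta^{p/2}u^{(q-1/2)p}\big)\,\Lambda_T(du).
\]
If $\alpha<2$, take $q>1/2$. The bound then tends to zero with $\delta$, uniformly in $T$. If $\alpha=2$, we are in case (B) with $\E X_1\ne0$, so $\vartheta=T^{-1/2+o(1)}$. With $q=1/3$ the bound is $O(\delta^{p/6})+T^{-p/12+o(1)}$, which also suffices.
\end{proof}

\subsection{Functionals whose type does not depend on the horizon}
Let $Y$ be a non-deterministic L\'evy process with L\'evy measure $\nu_Y$, and write $\E e^{i\theta Y_t}=e^{-t\Psi(\theta)}$. With $G$, $g$ and $\zeta_n$ as in Proposition~\ref{prop:structure}, put
\[
\Phi_t:=\sum_{n\ge1}g(t\ell_n,\zeta_n).
\]
In the quadratic case assume that
\begin{equation}\label{eq:BG}
|\Psi(\theta)|=O(|\theta|^\beta)\quad\text{as }|\theta|\to\infty,\qquad\text{for some }\beta\in[1,2).
\end{equation}
Writing a Gaussian function as a Fourier transform gives
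\begin{equation}\label{eq:Fourier}
\E e^{-\lambda Y_u^2/(2u)}=\E e^{-u\Psi(N\sqrt{\lambda/u})},\qquad\lambda>0.
\end{equation}
Thus $\E[1-e^{-Y_u^2/(2u)}]=O(u^{1-\beta/2})$ as $u\downarrow0$, and the series $\Phi_t$ converges absolutely in the quadratic case too.

\begin{proposition}\label{prop:rigid}
Let $G$ be one of $y^2/2$, $f(y)$ and $|y|$. Suppose that $\Phi_t\eqd c(t)\Phi_1+\tilde b(t)$ for all $t>0$, where $c\ge0$ is continuous. Put $d_0:=\essinf|Y_1|$ and $d:=G(d_0)$. Then $\essinf|Y_t|=d_0t$ and $\essinf\Phi_t=dt$, and one of the following holds.
\begin{enumerate}
\item[(a)] $G$ is not quadratic, $\E\Phi_1<\infty$, and $c(t)=o(t)$ as $t\to\infty$.
\item[(b)] $\E\Phi_1=\infty$, and $K(\lambda):=\E[1-e^{-\lambda\Phi_1}]$ varies regularly at zero with some index $p\in(0,1]$. Moreover $c(t)=t^H$, where $H=1/p-1$ if $G$ is quadratic and $H=1/p$ otherwise, and
\begin{equation}\label{eq:ss}
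t\big(G(Y_t/t)-d\big)\eqd t^H\big(G(Y_1)-d\big),\qquad t>0.
\end{equation}
For $A>0$, the law of $A(G(Y_1)-d)$ is determined by $H$ and the law of $A(\Phi_1-d)$ alone.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. The lower endpoint.} By Jensen's inequality, $\Phi_t\ge g(t,Y_t)$. So $\Phi_t$ is unbounded and $c(t)>0$. If $Y$ were compound Poisson with drift, $\Phi_t$ would have an atom of mass tending to $1$ as $t\downarrow0$, and $\Phi_1$ would be degenerate. This case being excluded, the support of $Y_t$ is either $\R$ or a half-line with endpoint proportional to $t$~\cite[Thm~24.10]{Sato}. Hence $\essinf|Y_t|=d_0t$ and $\Phi_t\ge dt$. The first stick is arbitrarily close to $t$ with positive probability, and $\Phi_s\cip0$ as $s\downarrow0$. Thus $\essinf\Phi_t=dt$, and
\begin{equation}\label{eq:scale}
\Phi_t-dt\eqd c(t)(\Phi_1-d).
\end{equation}

Suppose that $G$ is not quadratic and $\E|Y_1|<\infty$. Since $G$ is Lipschitz, $\E\Phi_1<\infty$ and
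\[
\E|\Phi_t-tG(\E Y_1)|\le\int_0^t\E|Y_u-u\E Y_1|\,\frac{du}u=o(t)\qquad\text{as }t\to\infty.
\]
This gives (a). We exclude this case from now on.

\textbf{Step 2. Laplace transforms near zero.} Fix $t$ and let $\lambda\downarrow0$. Put
\[
J_t(\lambda):=\int_0^t\E[1-e^{-\lambda g(u,Y_u)}]\,\frac{du}u,
\]
which tends to zero. The second factorial moment measure of the sticks has density $1/(uu')$ on $\{u+u'<t\}$. Bonferroni's inequalities therefore give $J_t-J_t^2/2\le\E[1-e^{-\lambda\Phi_t}]\le J_t$. By~\eqref{eq:scale},
\begin{equation}\label{eq:KJ}
K(\lambda c(t))=(1+o(1))J_t(\lambda)+O(\lambda).
\end{equation}

First let $G$ be non-quadratic, so that $\E|Y_1|=\infty$. Then $B(\lambda):=\int_{|x|>1}(1-e^{-\lambda|x|})\nu_Y(dx)$ satisfies $B(\lambda)/\lambda\to\infty$. Fix $R>1$ and let $Y'$ be the sum of the jumps of $Y$ of modulus exceeding $R$. For $u\le t$ we have $\E|g(u,Y_u)-|Y'_u||\le C_R\sqrt u$. By subadditivity, $\E[1-e^{-\lambda|Y'_u|}]$ is at most $u\int_{|x|>R}(1-e^{-\lambda|x|})\nu_Y(dx)$. Considering the event of exactly one jump, it is at least $e^{-t\ov\nu_Y(R)}$ times this quantity. Letting $\lambda\downarrow0$ and then $R\to\infty$ gives $J_t(\lambda)\sim tB(\lambda)$. Hence, by~\eqref{eq:KJ},
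\begin{equation}\label{eq:K1}
K(\lambda c(t))/K(\lambda)\to t.
\end{equation}

Now let $G$ be quadratic, and put
\[
B_t(\lambda):=\int_0^t\E\re\Psi(N\sqrt{\lambda/u})\,du=\lambda\int_0^{t/\lambda}\E\re\Psi(N/\sqrt s)\,ds=tB_1(\lambda/t).
\]
For $s\ge1$ the last integrand is at least a positive multiple of $1/s$, so $B_t(\lambda)/\lambda\to\infty$. For $|\theta|\le1$, the Cauchy--Schwarz inequality applied to the jumps exceeding $R$ gives $(\im\Psi(\theta))^2\le4\ov\nu_Y(R)\re\Psi(\theta)+C_R\theta^2$. Together with $\re\Psi(\theta)\to0$ as $\theta\to0$ and~\eqref{eq:BG}, this shows that for each $\epsilon>0$,
\[
|\Psi(\theta)|^2\le\epsilon\re\Psi(\theta)+C_\epsilon(\theta^2+|\theta|^{2\beta}),\qquad\theta\in\R.
\]
Since $|1-e^{-z}-z|\le|z|^2$ for $\re z\ge0$, identity~\eqref{eq:Fourier} yields
\[
|J_t(\lambda)-B_t(\lambda)|\le\int_0^tu\,\E|\Psi(N\sqrt{\lambda/u})|^2\,du\le\epsilon tB_t(\lambda)+O(\lambda).
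\]
Hence $J_t(\lambda)\sim tB_1(\lambda/t)$. Replacing $\lambda$ by $\lambda t$ in~\eqref{eq:KJ}, we get
\begin{equation}\label{eq:K2}
K(\lambda tc(t))/K(\lambda)\to t.
\end{equation}

In both cases $K(\lambda)/\lambda\to\infty$, so $\E\Phi_1=\infty$. By~\eqref{eq:K1} or~\eqref{eq:K2} and the continuity of $c$, the ratio $K(\lambda x)/K(\lambda)$ has a positive finite limit for all $x$ in a non-degenerate interval. By the characterisation theorem~\cite[Thm~1.4.1]{BGT}, $K$ varies regularly with some index $p$. Then $c(t)^p=t$ or $(tc(t))^p=t$, respectively, so $p\neq0$. As $K$ is increasing and concave, $p\in(0,1]$.

\textbf{Step 3. From the sum to one face.} Put $j(t,\lambda):=\E[1-e^{-\lambda A(g(t,Y_t)-dt)}]$. By~\eqref{eq:PPP}, Campbell's formula and~\eqref{eq:scale}, for all $q>0$,
\[
\int_0^\infty e^{-qt}j(t,\lambda)\,\frac{dt}t=-\log\E\exp\big(-\lambda q^{-H}\ee^HA(\Phi_1-d)\big).
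\]
By uniqueness of Laplace transforms and continuity in $t$, the right side determines $j$. It depends on $(q,\lambda)$ only through $\lambda q^{-H}$, so $j(st,\lambda)=j(t,\lambda s^H)$ for all $s>0$. This proves~\eqref{eq:ss} and the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Sufficiency follows from Theorem~\ref{thm:limits}. By Proposition~\ref{prop:normal}, it remains to consider~\eqref{eq:conv} with $Z$ not normal. Take $(m_T,r_T)$ from Lemma~\ref{lem:tight}. By Proposition~\ref{prop:structure}(c) and~\eqref{eq:types}, every limit has
\begin{equation}\label{eq:c0}
\sigma_0=0\qquad\text{and}\qquad c(0+)=0.
\end{equation}
In particular, $Y$ is never deterministic. Tightness of $Y^T_t$ gives
\begin{equation}\label{eq:medians}
m_{Tt}-m_T=O(\kappa_T)\qquad\text{uniformly for }t\in[1/3,3].
\end{equation}
We use the following elementary fact twice. Suppose that $u_T$ is eventually contained in a compact metric space, and that the distance between $u_T$ and $u_{T'}$ tends to zero whenever $T'/T\to1$. Then the set of limit points of $u_T$ is connected. If this set is finite, $u_T$ converges.

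\textbf{Step 1. The series converge.} We show that every quadratic limit satisfies~\eqref{eq:BG}. There is $\delta\in(0,1)$ such that every large $T$ admits $T'\in[\delta T,T]$ with $c_{T'}\le c_T/2$. Indeed, otherwise some limit would have $c(t)\ge1/2$ on $(0,1)$, contrary to~\eqref{eq:c0}. By iteration, for fixed $k$ and large $T$ there is $T'\in[\delta^kT,T]$ with $c_{T'}\le2^{-k}c_T$.

Along a quadratic subsequence $c_T=o(T)$, so~\eqref{eq:adm} gives $r_{T'}\le\sqrt{T'c_{T'}}\le\sqrt{2^{-k}T'c_T}$ for large $T$. By tightness, there is $\theta_0>0$ such that $|\E e^{i\theta X_T/r_T}|\ge1/e$ for $|\theta|\le\theta_0$ and all large $T$. Apply this at time $T'$, and pass to a subsequence with $T'/T\to t_k\in[\delta^k,1]$. We obtain
\[
t_k\re\Psi(\theta)\le1\qquad\text{for }|\theta|\le\theta_0(2^k/t_k)^{1/2}.
\]
Since $\re\Psi(n\theta)\le n^2\re\Psi(\theta)$ for integers $n$, it follows that $\re\Psi(\theta)\le C(\delta^{-k}+2^{-k}\theta^2)$ for all $k$ and $\theta$. Optimising over $k$ gives $\re\Psi(\theta)=O(|\theta|^{\beta'})$ with $\beta'<2$. Then $\ov\nu_Y(x)=O(x^{-\beta'})$ as $x\downarrow0$, and~\eqref{eq:BG} holds for any $\beta\in(\max\{\beta',1\},2)$.

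Consequently, in every limit $W_t$ is distributed as a translate of $A\Phi_t$. In a nonlinear limit, Proposition~\ref{prop:rigid} applies and $Z$ is bounded below. In a linear limit, $\Phi_t=Y_t$ and all $Y_t$ have the same type. Then $Z$ is stable of some index $\alpha<2$, and $c(t)=t^{1/\alpha}$.

\textbf{Step 2. Stable limits of index at least one.} Suppose that $Z$ is stable of index in $[1,2)$. It is unbounded below, so all limits are linear and $|m_T|/\kappa_T\to\infty$. By~\eqref{eq:medians}, $m_T$ eventually has constant sign. Every limit point of $f'(m_T)(X_T-Tm_T)/c_T$ is the translate of $Z$ with median zero. Put $h_T:=Tm_T$ and $a_T:=c_T/|f'(m_T)|$. Since $a_T$ is comparable to $r_T$, condition (B) holds.

From now on assume that $Z$ is not of this form. Any linear limit then has index less than $1$.

\textbf{Step 3. Regular variation of $c_T$.} Suppose that $\E|Z|<\infty$. Then every limit is Euclidean or vertical and falls under Proposition~\ref{prop:rigid}(a). Hence $c_T/T$ is eventually bounded away from zero. For large $k$ choose $T_k\ge k$ with $c_{T_k}/T_k\le2\inf_{T\ge k}c_T/T$. A limit along $(T_k)$ has $c(t)\ge t/2$ for $t\ge1$, which contradicts $c(t)=o(t)$.

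So $\E|Z|=\infty$, and every nonlinear limit falls under Proposition~\ref{prop:rigid}(b). The index $p$ there depends only on $Z$. Thus every limit has $c(t)=t^H$, with $H$ in a finite set determined by $Z$. By~\eqref{eq:types}, the connectedness fact applies to $c_{2T}/c_T$. Hence $H$ is the same for all limits, and $c_{Tt}/c_T\to t^H$ locally uniformly. By~\eqref{eq:c0}, $H>0$. There are three possibilities.
\begin{itemize}
\item If $H<1$, all limits are quadratic, since the other regimes give $H\ge1$.
\item If $H>1$, then $\kappa_T\ge c_T/T\to\infty$. So $\kappa_T=c_T/T$ eventually, and $\kappa_T$ varies regularly with positive index. Summing~\eqref{eq:medians} over dyadic scales gives $m_T=O(\kappa_T)$. All limits are therefore vertical.
\item If $H=1$, no limit is linear. Either $p=1/2$ and all limits are quadratic, or $p=1$ and each limit is Euclidean or vertical.
\end{itemize}
Let $a_T$ be $\sqrt{Tc_T}$, $T$ or $c_T$ in the quadratic, Euclidean or vertical regime, respectively. In each limit, $X_{Tt}/a_T\cid Y_t$.

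\textbf{Step 4. Every limit is strictly stable.} We first show that
\begin{equation}\label{eq:abs}
|Y_t|\eqd t^{1/\alpha}|Y_1|,\qquad t>0,
\end{equation}
where $1/\alpha$ is the index of regular variation of $a_T$. If $H=1$, then $\alpha=1$ and~\eqref{eq:abs} is immediate from~\eqref{eq:ss}. If $H\ne1$, then $\alpha\neq1$ and all limits are in the same regime, so $X_T/a_T$ is tight as $T\to\infty$. Each $t^{-1/\alpha}Y_t$ is one of its limit points, so these variables form a tight family over $t\in(0,\infty)$. As $|Y_t|\ge d_0t$, this forces $d_0=0$. Since $G$ is $y^2/2$ or $|y|$, we get $d=0$, and~\eqref{eq:ss} reduces to~\eqref{eq:abs}.

Taking cosine transforms in~\eqref{eq:abs} gives
\[
\re e^{-t\Psi(\theta)}=\re e^{-t\theta^\alpha\Psi(1)}\qquad\text{for all }t,\theta>0.
\]
Exponential functions of $t$ with distinct rates are linearly independent. So $\theta^{-\alpha}\Psi(\theta)$ equals $\Psi(1)$ or its complex conjugate, and by continuity it equals $\Psi(1)$ for all $\theta>0$. Thus $Y$ is strictly $\alpha$-stable. The same argument shows that the law of $|Y_1|$ determines that of $Y_1$ up to sign.

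\textbf{Step 5. All limits agree.} In every limit, $A(\Phi_1-d)\eqd Z-\essinf Z$. By Proposition~\ref{prop:rigid}(b), the law of $V:=A(G(Y_1)-d)$ is the same for all limits. By Step~4, $d=G(0)$; for $\alpha=1$ this holds because $Y_1$ is Cauchy. If all limits are quadratic or all are vertical, then $A=1$ and the law of $|Y_1|$ is determined.

It remains to consider $H=p=1$. Then $Y_1$ is Cauchy, say with location $\mu$ and scale $s>0$, and
\[
\tan^2\big(\pi\p(|Y_1|\le y)\big)=\frac{4s^2y^2}{(s^2+\mu^2-y^2)^2}.
\]
The event $\{V\le z\}$ corresponds to $y^2=z^2$ in the vertical regime and to $y^2=z(z+2A)/A^2$ in the Euclidean regime. So $\tan^2(\pi\p(V\le z))$ is the restriction to $z>0$ of a rational function. Its set of finite zeros is $\{0\}$ in the first regime and $\{0,-2A\}$ in the second. The law of $V$ therefore determines the regime, the constant $A$ and the law of $|Y_1|$.

We have shown that all limits lie in one regime, and that $X_T/a_T$ is tight with limit points among $S$ and $-S$, for a single strictly stable $S$. Since $a_{T'}/a_T\to1$ whenever $T'/T\to1$, the connectedness fact applies to the laws of $X_T/a_T$. Hence they converge. In the quadratic regime, $a_T/T\to0$ and $S$ is not normal by Proposition~\ref{prop:structure}(b), so (C) holds. The Euclidean regime gives (D), and the vertical regime gives (E). \qed

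\end{document}
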